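# Topological symmetry groups of complete graphs: the full classification up to conjugacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flapan, Mellor and Naimi determined which complete graphs $K_n$ embed in $S^3$ with a polyhedral orientation-preserving topological symmetry group. Later work classified all the orientation-preserving groups up to isomorphism. For every $n\ge7$ we classify the full topological symmetry groups, allowing orientation-reversing homeomorphisms, and we do so up to conjugacy in $S_n$. Two new infinite families appear: dicyclic groups, and the groups $\mathbb Z[i]/(\alpha)\rtimes\mathbb Z_4$.

## 1. Introduction

Let $\Gamma$ be a tame embedding of $K_n$ in $S^3$. Its *topological symmetry group* $\mathrm{TSG}(\Gamma)\le S_n$ consists of the vertex permutations induced by homeomorphisms of $(S^3,\Gamma)$. The orientation-preserving homeomorphisms induce the subgroup $\mathrm{TSG}_+(\Gamma)$. The embedding is *achiral* if some orientation-reversing homeomorphism preserves it. We write $D_m$ for the dihedral group of order $2m$.

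### Previous results

Flapan, Naimi and Tamvakis [10] proved that $\mathrm{TSG}_+(\Gamma)$ is cyclic, dihedral, $A_4$, $S_4$, $A_5$, or a subgroup of $D_m\times D_m$ with $m$ odd. Flapan, Mellor and Naimi [6] proved the following.

**Polyhedral Theorem.** For $n\ge4$, some embedding of $K_n$ has $\mathrm{TSG}_+$ isomorphic to

- $A_4$ if and only if $n\equiv0,1,4,5,8\pmod{12}$;
- $S_4$ if and only if $n\equiv0,4,8,12,20\pmod{24}$;
- $A_5$ if and only if $n\equiv0,1,5,20\pmod{60}$.

Flapan, Mellor, Naimi and Yoshizawa [8] completed the list of isomorphism types of $\mathrm{TSG}_+$ for each $n\ge7$. Chambers and Flapan [2] found the isomorphism types of both $\mathrm{TSG}$ and $\mathrm{TSG}_+$ for $n\le6$. For $n\ge7$, Flapan [4] determined which individual permutations can be induced, and Flapan and Weaver [5] showed that achiral embeddings exist exactly when $n\not\equiv3\pmod4$.

For $n\ge7$ these results determine neither the full groups $\mathrm{TSG}(\Gamma)$ nor the possible actions of the groups on the vertices. We determine both.

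### New results

The *core* of a finite $G$-set is the union of its non-free orbits. A subgroup of $S_n$ is determined up to conjugacy by the abstract group and its core. We write $[H]$ for the orbit $G/H$, abbreviate $[\langle B,\tau\rangle]$ to $[B,\tau]$ and $[\langle\tau\rangle]$ to $[\tau]$, and write $+$ for disjoint union. Thus $[G]$ is a fixed point.

Table 1 uses these conventions.

- $A$ is an abelian group of odd order, possibly trivial, generated by at most two elements.
- $\mathrm{Dih}(A)=A\rtimes\langle\tau\rangle$, where the involution $\tau$ inverts $A$.
- In rows 1 and 2, $B$ and $B'$ are distinct nontrivial cyclic subgroups of index 3 in $A$.
- In rows 5 and 6, $r,s\ge3$ are odd and $B$ is a non-normal subgroup of order 3. In row 6, $\tau$ is the product of an involution from each factor.
- Entries marked $*$ require $A$ to be cyclic and nontrivial. Entries marked $\dagger$ require $A\cong\mathbb Z_3^2$.

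**Table 1: chiral embeddings.**

| | $G$ | possible cores |
|---|---|---|
| 1 | $A$ | $\emptyset$; $\ k[A]^*$ with $k\le3$; $\ [B]$; $\ ([B]+[B'])^\dagger$ |
| 2 | $\mathrm{Dih}(A)$ | $X+j[\tau]$, where either $X$ is $\emptyset$ or $[A]^*$ and $j\le2$; or $X$ is $[G]^*$, $([G]+[A])^*$ or $[B,\tau]$ and $j\le1$; or $X=([B,\tau]+[B',\tau])^\dagger$ and $j=0$ |
| 3 | $\mathbb Z_m$, $m\ge4$ even | $\emptyset$ |
| 4 | $D_m$, $m\ge2$ even, generated by involutions $\tau,\tau'$ | $\emptyset$; $\ [\tau]$; $\ [\tau]+[\tau']$; $\ [G]$ if $m=2$ |
| 5 | $\mathbb Z_r\times D_s$ | $\emptyset$; $\ [B]$ if $r=s=3$ |
| 6 | $D_r\times D_s$ | $\emptyset$; $\ [\tau]$; $\ [B,\tau]$ if $r=s=3$ |
| 7 | $A_4$ | $\emptyset$; $\ [G]$; $\ [\mathbb Z_3]$; $\ [G]+[\mathbb Z_3]$; $\ 2[\mathbb Z_3]$ |
| 8 | $S_4$ | $\emptyset$; $\ [S_3]$; $\ [\mathbb Z_3]$; $\ [(12)]$; $\ [\mathbb Z_3]+[(12)]$ |
| 9 | $A_5$ | $\emptyset$; $\ [G]$; $\ [A_4]$; $\ [\mathbb Z_3]$ |

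For a Gaussian integer $\alpha$ of odd norm $N(\alpha)=|\alpha|^2$, put
$$G_\alpha=\mathbb Z[i]/(\alpha)\rtimes\langle h\rangle,$$
where $h$ has order 4 and acts by multiplication by $i$. In particular $G_1=\mathbb Z_4$. For odd $m\ge3$, let $\mathrm{Dic}_m=\mathbb Z_m\rtimes\mathbb Z_4$, where the generator of $\mathbb Z_4$ acts by inversion.

**Table 2: achiral embeddings.**

| | $G$ | possible cores |
|---|---|---|
| 10 | $G_\alpha$ | $\emptyset$; $\ [h]$; $\ [h^2]$; $\ [B,h^2]$ with $B$ of order 3, if $(\alpha)=(3)$ |
| 11 | $\mathrm{Dic}_m$ | $\emptyset$ |

**Theorem 1.** Let $n\ge7$ and $G_+\le G\le S_n$. There is an embedding $\Gamma$ of $K_n$ with $\mathrm{TSG}(\Gamma)=G$ and $\mathrm{TSG}_+(\Gamma)=G_+$ if and only if one of the following holds.

1. $G$ with its core is isomorphic to an entry of Table 1, and $G_+=G$.
2. $G$ with its core is isomorphic to an entry of Table 2, and $G_+$ is the unique subgroup of index 2.

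The embedding can be chosen so that $G$ is induced by an isomorphic subgroup of $O(4)$.

**Corollary 2.** For $n\ge7$, some achiral embedding of $K_n$ has $\mathrm{TSG}\cong G$ if and only if

- $G\cong G_\alpha$, where $N(\alpha)$ is odd and divides $n$, and $n\not\equiv3\pmod4$; or
- $G\cong G_3$ and $n\equiv6\pmod{36}$; or
- $G\cong\mathrm{Dic}_m$, where $m\ge3$ is odd and $4m\mid n$.

For given $G$ and $n$, exactly one conjugacy class in $S_n$ arises from achiral embeddings. Apart from $\mathbb Z_4$, none of these groups is $\mathrm{TSG}_+$ of any embedded complete graph.

For example, $K_9$ realizes $G_3$, $K_{10}$ realizes $G_{2+i}\cong\mathbb Z_5\rtimes\mathbb Z_4$, and $K_{12}$ realizes $\mathrm{Dic}_3$.

**Corollary 3.** Let $n\ge7$. If $\mathrm{TSG}(\Gamma)$ contains a copy of $A_4$, then $\Gamma$ is chiral. The Polyhedral Theorem holds with $\mathrm{TSG}$ in place of $\mathrm{TSG}_+$. For each permitted $n$, exactly one conjugacy class of subgroups of $S_n$ of the given polyhedral type occurs.

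**Corollary 4.** Let $n\ge7$.

1. Every embedding of $K_n$ satisfies $|\mathrm{TSG}(\Gamma)|\le4n$. Equality is attained if and only if $n$ is odd and a sum of two squares.
2. Some achiral embedding of $K_n$ has vertex-transitive $\mathrm{TSG}$ if and only if either $n\equiv4\pmod8$, or $n$ is a sum of two squares and $4\nmid n$.

### Plan of the proof

From now on $n\ge7$. Call $(G,G_+)$ *geometric* if some embedding of $K_n$ is invariant under a finite subgroup of $O(4)$ that induces $G$, and whose orientation-preserving part induces $G_+$.

An element of such a subgroup that fixes two vertices fixes their edge pointwise, because it has finite order. Since $K_5$ is nonplanar, a nontrivial element fixes at most four vertices. So the subgroup acts faithfully on the vertices, and we identify it with $G$.

We show that realized pairs are geometric (§2), that the geometric pairs are exactly those in the tables (§§3–5), and that geometric pairs are realized (§6).

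## 2. Rigidity for the full group

For $\mathrm{TSG}_+$, the next result follows from Flapan, Naimi, Pommersheim and Tamvakis [9] and geometrization. We follow their method, which goes back to [4], and include orientation-reversing maps.

**Proposition 5.** For every embedding $\Gamma$ of $K_n$, the pair $(\mathrm{TSG}(\Gamma),\mathrm{TSG}_+(\Gamma))$ is geometric. No permutation is induced both by an orientation-preserving and by an orientation-reversing homeomorphism of $(S^3,\Gamma)$.

*Proof.* **Step 1: decomposition.** Take a regular neighbourhood $N$ of $\Gamma$ made of balls $N_v$ around the vertices and tubes around the edges. Let $M=S^3\setminus\operatorname{int}N$. Its boundary is the union of the $(n-1)$-holed spheres $F_v\subset\partial N_v$ and one annulus $P_e$ for each edge. Put $F=\bigcup F_v$ and $P=\bigcup P_e$.

The manifold $M$ is irreducible because $\Gamma$ is connected. Each $F_v$ is incompressible because $\Gamma\setminus N_v$ is connected. Each $P_e$ is incompressible because $e$ lies on a cycle.

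We use the characteristic decomposition of pared manifolds [11, 12] and Thurston's hyperbolization theorem [13], in the form used in [9]. There is a minimal finite family $\Omega$ of disjoint incompressible tori and annuli, with $\partial\Omega\subset\operatorname{int}F$, such that each piece $W$ of $M$ cut along $\Omega$ is of one of the following kinds:

- $W$ is Seifert fibred and $W\cap F$ is a union of fibres;
- $W$ is an $I$-bundle and $W\cap F$ is the $\partial I$-bundle;
- $W\setminus(P\cup\Omega)$ has a complete finite-volume hyperbolic metric with totally geodesic boundary.

The family $\Omega$ is unique up to isotopy of $(M,P)$. So every homeomorphism of $(S^3,\Gamma)$ can be replaced by one that preserves $M$, $P$ and $\Omega$ and has the same effect on vertices and on orientation. Let $\mathcal H$ be the group of homeomorphisms of $(S^3,\Gamma)$ preserving $M$, $P$ and $\Omega$.

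**Step 2: each $S\in\Omega$ cuts off a knot exterior $U\subset M$.** We call $U$ the *pocket* of $S$. If $S$ is a torus, let $U$ be the side of $S$ that misses $\Gamma$. It is a nontrivial knot exterior by Alexander's torus theorem.

Suppose $S$ is an annulus from $F_v$ to $F_w$ with $v\ne w$. Coning its boundary circles to $v$ and $w$ gives a sphere that meets $\Gamma$ only in $v$ and $w$, and has points of $\Gamma$ on both sides. The space $\Gamma\setminus\{v,w\}$ has two components, one of which is the open edge $e=vw$. So one side of the sphere meets $\Gamma$ in exactly this open edge. Let $U$ be the part of $M$ on that side. Then $U\cap\partial M$ is an annular neighbourhood of $P_e$.

Suppose both boundary circles of $S$ lie on $F_v$. They cut $\partial N_v$ into two discs and an annulus $R$. The annulus $S$ separates the ball $S^3\setminus\operatorname{int}N_v$. The closure of $N\setminus N_v$ is connected and meets the discs, so it lies on their side. Let $U$ be the other side. Then $U\cap\partial M=R\subset F_v$.

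In both annulus cases $\partial U$ is a torus. The core of $S$ is essential on it and bounds a disc in $N_v$. Hence $U$ is the exterior of a possibly trivial knot, and the core of $S$ is a meridian.

**Step 3: the central piece.** A pocket meets at most two of the $F_v$, so two pockets cannot cover $M$. Any two pockets are therefore nested or disjoint. Removing the maximal pockets leaves a single piece $W$, which is $\mathcal H$-invariant.

Each $W\cap F_v$ is obtained from $F_v$ by deleting annuli, so it has Euler characteristic $3-n<0$. Thus $W$ is not Seifert fibred. It is not an $I$-bundle either, since $W\cap F$ has more than two components. So $W$ is hyperbolic, and we identify it with the compact manifold obtained by truncating the cusps equivariantly.

By Mostow–Prasad rigidity, applied to the double, the isometry group of $W$ is finite, and each homeomorphism of $(W,W\cap F)$ is homotopic as a map of pairs to a unique isometry. This gives a homomorphism from $\mathcal H$ onto a finite group $J$ of isometries. A homeomorphism and its image have the same effect on orientation, on the components of $W\cap F$, on the boundary annuli and tori, and on slopes in those tori.

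**Step 4: re-embedding.** For each maximal pocket $U$, let $\lambda_U$ be the slope on $\partial U$ that is null-homologous in $U$. Replace $U$ by a solid torus $U'$ with meridian $\lambda_U$.

Performed one at a time, these replacements keep the ambient manifold a 3-sphere. Indeed, if $U$ is a solid torus nothing changes. Otherwise $\partial U$ is incompressible in $U$, so the complement of $U$ in the current sphere is a solid torus with longitude $\lambda_U$. Since $N$ is untouched, we obtain a new embedding $\Gamma'$ of $K_n$ in $S^3$.

Let $W^+$ be the union of $W$ with those $U'$ whose frontier is a torus. If the frontier of $U$ is an annulus $S$, its core meets $\lambda_U$ once, so $U'$ is a product region between $S$ and $U\cap\partial M$. Hence the exterior of $\Gamma'$ is homeomorphic to $W^+$. Under this homeomorphism:

- $F_v$ corresponds to the union of $W\cap F_v$ with the frontier annuli having both ends on $F_v$;
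- $P_e$ corresponds to itself, or to the frontier of the maximal pocket containing it.

**Step 5: extending the action.** The group $J$ acts by Euclidean isometries on the boundary tori of $W$ and permutes the slopes $\lambda_U$. Coning the closed geodesics of these slopes extends the action to $W^+$.

The group also acts isometrically on the flat annuli corresponding to the edges. Coning their circles extends the action over the edge tubes. Finally, finite smooth actions on $S^2$ are conjugate to linear ones, so the action extends radially over the vertex balls.

After smoothing corners we have a smooth action of $J$ on $S^3$ that preserves $\Gamma'$. It is conjugate to an orthogonal action, as is every smooth finite group action on $S^3$ [3]. Each element of $\mathcal H$ has the same effect on vertices and orientation as its image in $J$. Since $J$ acts faithfully on the vertices, both assertions follow. ∎

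## 3. Fixed points

In §§3–4, $G\le O(4)$ is a finite group preserving an embedding $\Gamma$ of $K_n$ with vertex set $V$, and $G_+=G\cap SO(4)$. We regard $S^3$ as the unit sphere of $\mathbb C^2$ with coordinates $(z,w)$. Let $C_1$ and $C_2$ be the circles $w=0$ and $z=0$.

A *rotation* is a nontrivial element of $SO(4)$ with a fixed point in $S^3$. Its fixed set is a great circle, its *axis*. A *half-turn* is a rotation of order 2.

An element that fixes an interior point of an edge preserves that edge. The stabilizer of an edge acts on it through a group of order at most 2, and so fixes an interior point, which we call a *midpoint*. The statements below about single elements are essentially those of [4].

**Lemma 6.**

(a) A rotation in $G$ fixes at most three vertices. If it fixes three, its axis is a triangle of $\Gamma$.

(b) Every involution in $G$ is a half-turn, fixes at most two vertices, and is the only nontrivial element of $G$ fixing its axis pointwise.

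(c) Every element of $G\setminus G_+$ is conjugate in $O(4)$ to $(z,w)\mapsto(\bar z,iw)$. It has order 4 and fixes at most one vertex.

(d) A subgroup fixing two vertices is cyclic. A subgroup fixing an interior point of an edge has a cyclic subgroup of index at most 2.

(e) A cyclic subgroup of $G_+$ of even order greater than 2 acts freely on $V$.

(f) A subgroup isomorphic to $\mathbb Z_2^2$ fixes exactly two points of $S^3$.

*Proof.* (a) The fixed vertices span a complete graph contained in the axis.

(b) Let $t$ be an involution. Each fixed vertex and each transposed pair of vertices gives a different fixed point of $t$ on $\Gamma$. Since $n\ge7$, the fixed set of $t$ has more than two points, so it is a circle or a 2-sphere.

Suppose it is a sphere. At most four vertices lie on it, so there are two transposed pairs $\{v,tv\}$ and $\{u,tu\}$, with $v$ and $u$ on opposite sides. The edge $vu$ crosses the sphere and is therefore $t$-invariant, which is false. So $t$ is a half-turn, and $G$ contains no reflections.

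Let $C$ be the axis of $t$, and let $e$ be an edge reversed by $t$. Then $e\cap C$ is a single interior point of $e$. So $C$ is not a triangle of $\Gamma$, and $t$ fixes at most two vertices. If $g$ fixes $C$ pointwise, it preserves $e$. Then one of $g$ and $gt$ fixes $C\cup e$ pointwise, and so is trivial.

(c) An element $h\in G\setminus G_+$ is conjugate to $(z,w)\mapsto(\bar z,\lambda w)$ for a root of unity $\lambda$. The order of $\lambda$ is divisible by 4, since otherwise an odd power of $h$ would be an orientation-reversing involution. Hence $h^2$ is a rotation of even order. By (b) that order is 2, so $\lambda=\pm i$, and the two choices are conjugate. As $h$ has only two fixed points, it fixes no edge pointwise.

(d) The nontrivial elements fixing an edge pointwise are rotations with a common axis.

(e) Let $Z$ be the subgroup. By (b), a generator of $Z$ has no fixed point in $S^3$. So $Z$ preserves no set of one or two vertices. The vertices fixed by any element of $Z$ form a $Z$-invariant set. By (b), this set is empty for the involution of $Z$. For any other nontrivial element its size is therefore even, and at most 3, so it is empty as well.

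(f) Half-turns have trace 0, so the fixed subspace in $\mathbb R^4$ has dimension $(4+0+0+0)/4=1$. ∎

For an abelian subgroup $A\le G$ of odd order, let $V_A$ be the core of $V$ as an $A$-set. If $A$ is normal, then $V_A$ is $G$-invariant.

**Lemma 7.** The $A$-set $V_A$ is one of those in row 1.

*Proof.* Choose coordinates in which $A$ acts by diagonal unitary matrices. Its nontrivial elements fix no points outside $C_1\cup C_2$. Let $B_k$ be the kernel of the action on $C_k$. Then $B_1\cap B_2=1$, and each $B_k$ is cyclic.

If $C_k$ meets $V_A$, then $B_k\ne1$. So $C_k$ contains at most three vertices, in orbits $A/B_k$, and $B_k$ has index 1 or 3. If only one circle meets $V_A$, this gives at most three fixed points or a single orbit $[B]$. If both do, then $B_1$ embeds in $A/B_2$ and $B_2$ embeds in $A/B_1$. Both then have order 3 and index 3, and $V_A=[B_1]+[B_2]$. ∎

## 4. Every geometric pair is in the tables

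We repeatedly use that a subgroup $H$ fixes exactly $|N_G(H):H|$ points of $[H]$.

### 4.1. The case $G=G_+$

The subgroups of $D_m\times D_m$ for odd $m$ are listed in [7] and in [8, §2]. Each is isomorphic to a group in rows 1–6. By the theorem of [10] quoted in §1, the group $G\le\mathrm{TSG}_+(\Gamma)$ is therefore isomorphic to a group in Table 1. It remains to find its core. Rows 1 and 3 follow from Lemma 7 and Lemma 6(e).

**Row 2.** All involutions are conjugate to $\tau$. So every non-free orbit outside $V_A$ is $[\tau]$, on which $\tau$ has one fixed point.

If $V_A$ consists of one, two or three $A$-fixed points, then $A\neq1$ and $G$ is not cyclic, so $G$ fixes at most one vertex. Hence $V_A$ is $[G]$, $[A]$ or $[G]+[A]$, with respectively 1, 0 or 1 points fixed by $\tau$.

In the remaining cases $\tau$ normalizes $B$ (and $B'$), and so preserves each $A$-orbit in $V_A$. Each such orbit is $[B,\tau]$ or $[B',\tau]$ and has one $\tau$-fixed point. The bounds on $j$ now follow from Lemma 6(b).

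**Row 4.** If $m\ge4$, the cyclic subgroup of order $m$ acts freely by Lemma 6(e). So the non-free orbits are $[\tau]$ and $[\tau']$. Each contains two fixed points of the corresponding involution, and so occurs at most once. An automorphism of $G$ interchanges $\tau$ and $\tau'$.

If $m=2$, a non-free orbit is a fixed vertex or a pair $[t]$ with $t$ an involution. The vertex, or the midpoint of the edge joining the pair, is fixed by $G$. By Lemma 6(f) there are at most two non-free orbits. Lemma 6(d) excludes $2[G]$, and Lemma 6(b) excludes $[G]+[t]$ and $2[t]$.

**Rows 5 and 6.** Let $A=\mathbb Z_r\times\mathbb Z_s$, and let $\sigma\in D_s$ be an involution. The cyclic group $\mathbb Z_r\times\langle\sigma\rangle$ acts freely, so $2r$ divides $|V_A|$. By Lemma 7, either $V_A=\emptyset$, or $r=s=3$ and $V_A$ is a single $G$-orbit of six points. In the latter case its two $A$-stabilizers $B$ and $B'$ are conjugate, and hence non-normal.

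In row 5 all involutions are conjugate to $\sigma$, so the core is $V_A$.

In row 6, the same argument shows that an involution in either factor fixes no vertex. The other involutions are conjugate to $\tau$, and every subgroup of order 4 contains an involution from a factor. So every non-free orbit outside $V_A$ is $[\tau]$, and $V_A$ is empty or $[B,\tau]$. Each of these orbits contains two $\tau$-fixed points, so at most one orbit occurs.

**Rows 7–9.** We argue as in [6], keeping track of orbits. Let $T\le G$ be isomorphic to $A_4$, and let $E\cong\mathbb Z_2^2$ be its normal subgroup. The fixed set of $E$ is a pair $\pm p$. The group $T$ fixes both points, because it has no subgroup of index 2. By Lemma 6(d), neither point is interior to an edge, and at most one is a vertex. This has two consequences.

1. *An element of order 3 in $T$ fixes at most two vertices.* Its axis contains $\pm p$, so it is not contained in $\Gamma$.
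2. *A vertex fixed by an involution $t\in T$ is fixed by $T$.* The group $E$ preserves the set of vertices fixed by $t$. If there were two, $E$ would fix a midpoint of their edge. So there is one, and it is $p$ or $-p$.

For $G=A_4$, the non-free orbits are therefore $[G]$ and $[\mathbb Z_3]$. Each contains one fixed point of a given element of order 3, and $[G]$ occurs at most once. This gives row 7.

For $G=S_4$, double transpositions fix no vertex, by Lemma 6(e). The non-free orbits are thus $[(12)]$, $[\mathbb Z_3]$ and $[S_3]$. On them, a transposition and a 3-cycle have respectively $(2,0)$, $(0,2)$ and $(2,1)$ fixed points. Both totals are at most 2. This gives row 8.

For $G=A_5$, every involution lies in a copy of $A_4$. So a nontrivial vertex stabilizer is $\mathbb Z_3$, $\mathbb Z_5$, $A_4$ or $A_5$.

Suppose $\mathbb Z_5$ occurs. In the irreducible 4-dimensional representation of $A_5$, elements of order 5 have no nonzero fixed vector. So $G$ fixes $\pm p$ and acts on $p^\perp$ as the icosahedral group. The group $\mathbb Z_5$ fixes two points of $[\mathbb Z_5]$. It fixes no further vertex, since its axis contains $\pm p$. Its normalizer $D_5$ therefore fixes the midpoint of an edge. This is impossible, because $D_5$ fixes only $\pm p$.

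An element of order 3 has 1, 2 and 2 fixed points on $[G]$, $[A_4]$ and $[\mathbb Z_3]$ respectively, and $[G]$ occurs at most once. This gives row 9.

### 4.2. The case $G\neq G_+$

Take $h\in G\setminus G_+$, and choose coordinates with $h(z,w)=(\bar z,iw)$. Put $t=h^2=\operatorname{diag}(1,-1)$.

**The group $\langle h\rangle$ is a Sylow 2-subgroup.** Otherwise it lies in a subgroup $L$ of order 8. The four elements of $L\setminus G_+$ have order 4, so $L$ is the quaternion group or $\mathbb Z_4\times\mathbb Z_2$.

In the quaternion case, $L$ acts faithfully on the $(-1)$-eigenplane of its central involution $t$. This is impossible, since finite subgroups of $O(2)$ are cyclic or dihedral.

In the other case, an involution $u\ne t$ commutes with $h$. It commutes with a quarter-turn of the $w$-plane, so it acts there as $\pm1$. Since $\det u=1$, it also acts as $\pm1$ on the $z$-plane. Hence $-I\in\langle u,t\rangle$, contradicting Lemma 6(b).

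By Burnside's theorem, a group with cyclic Sylow 2-subgroup has a normal 2-complement. So $G=A\rtimes\langle h\rangle$ with $|A|$ odd, and $G_+=A\rtimes\langle t\rangle$ is the unique subgroup of index 2. By §4.1, $A$ is abelian. There are two cases.

**Case 1: $t$ commutes with some $a\in A\setminus\{1\}$.** Then $a$ preserves both coordinate planes, so $a=\operatorname{diag}(\lambda,\mu)$ with $\lambda,\mu$ of odd order. The element
$$ah:(z,w)\mapsto(\lambda\bar z,\,i\mu w)$$
has order 4 by Lemma 6(c). Hence $\mu=1$.

Every element of $A$ commutes with $a$, and so also preserves both planes. The same calculation shows that it has the form $\operatorname{diag}(\lambda',1)$. Thus $A$ is cyclic and inverted by $h$, and $G\cong\mathrm{Dic}_m$.

The group $G_+\cong\mathbb Z_{2m}$ acts freely on $V$ by Lemma 6(e). Every other element has square $t$, so $G$ acts freely. This is row 11.

**Case 2: $t$ commutes with no nontrivial element of $A$.** Since $t$ commutes with $a\cdot tat^{-1}$, it inverts every $a\in A$. So $A$ is a $\mathbb Z[i]$-module, with $i$ acting as conjugation by $h$. We claim that this module is cyclic, and may assume $A\ne1$.

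Let $\chi$ be a nontrivial character of $A$ occurring in $\mathbb R^4\otimes\mathbb C$. Its four conjugates under $\langle h\rangle$ are distinct, because $\chi^t=\chi^{-1}\ne\chi$. They are therefore all the constituents. Write $\chi=e^{2\pi ix}$ with $x:A\to\mathbb R/\mathbb Z$, and define
$$\phi:A\to\mathbb C/\mathbb Z[i],\qquad \phi(a)=x(a)-i\,x(ia).$$
Then $\phi(ia)=i\phi(a)$. The map $\phi$ is injective, since all four characters are trivial on its kernel.

The preimage of $\phi(A)$ in $\mathbb C$ is a fractional ideal containing $\mathbb Z[i]$. As $\mathbb Z[i]$ is a principal ideal domain, it equals $\alpha^{-1}\mathbb Z[i]$ for some $\alpha\in\mathbb Z[i]$. Hence $A\cong\mathbb Z[i]/(\alpha)$ and $G\cong G_\alpha$.

Now we find the core. A nontrivial vertex stabilizer $B$ in $A$ is a group of rotations about one axis. If $h$ normalized $B$, it would act on it by $b\mapsto b^{\pm1}$, and $t$ would centralize $B$. So $h$ normalizes no such $B$.

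By Lemma 7, either $V_A=\emptyset$, or $A\cong\mathbb Z_3^2$ and $h$ interchanges the two $A$-orbits in $V_A$. In the latter case $(\alpha)=(3)$ and $V_A=[B,t]$, and $t$ fixes two of its points. The choice of $B$ is immaterial: multiplication by units of the field $\mathbb Z[i]/(3)$ gives automorphisms of $G$ that fix $h$ and permute the four choices transitively.

By Sylow's theorem, every other non-free orbit is $[h]$ or $[t]$. The centralizer of $t$ is $\langle h\rangle$, so $t$ fixes one point of $[h]$ and two points of $[t]$. Since $t$ fixes at most two vertices and $h$ at most one, there is at most one non-free orbit. This is row 10.

## 5. Every pair in the tables is geometric

In each of rows 7–9, the sizes of the cores are exactly the residues in the Polyhedral Theorem, each occurring once. That theorem and Proposition 5 give a geometric action for each permitted $n$, and by §4.1 it has the listed core. It remains to treat the other rows.

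A *frame* for a finite group $G\le O(4)$ is a $G$-invariant simple graph $\Delta\subset S^3$, possibly empty, with piecewise geodesic edges, such that:

- **(F1)** every involution of $G$ is a half-turn and is the only nontrivial element fixing its axis pointwise;
- **(F2)** every involution fixes at most two vertices of $\Delta$;
- **(F3)** any two vertices fixed by a common nontrivial element are adjacent.

A frame for $G$ is also a frame for every subgroup. The next lemma is a variant of the Edge Embedding Lemma of [6].

**Lemma 8.** Let $V$ consist of the vertices of a frame $\Delta$ and finitely many free orbits disjoint from $\Delta$. Then $\Delta$ extends to a $G$-invariant embedding of the complete graph on $V$.

*Proof.* By (F1), $G$ contains no reflections. So the union $Y$ of the fixed sets of nontrivial elements is a finite union of circles and points. We add one orbit of edges at a time. Let $\Delta'$ be the graph on $V$ built so far. The open set $Z=S^3\setminus(Y\cup\Delta')$ is connected, and $G$ acts freely on it.

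Let $u,v$ be nonadjacent. By (F3), the stabilizer of $\{u,v\}$ is either trivial or generated by an involution $t$ that interchanges them. In the first case put $x=v$. In the second, (F2) shows that the axis of $t$ meets $\Delta'$ in at most one edge and finitely many points. By (F1) we can choose $x\notin\Delta'$ on this axis with stabilizer exactly $\langle t\rangle$.

Join $u$ to $x$ by a piecewise geodesic path $\gamma$ with interior in $Z$, whose first and last segments have generic directions. By general position in the 3-manifold $Z/G$, we may assume that its interior projects injectively. Its translates then have disjoint interiors. Use $\gamma$ as the edge $uv$ in the first case and $\gamma\cup t\gamma$ in the second, and add all translates. ∎

It now suffices to give a frame whose vertex set is each listed core. Let $\mu_k$ denote the group of $k$-th roots of unity, and put
$$\tau(z,w)=(\bar z,\bar w),\qquad\sigma(z,w)=(w,z),\qquad p=\tfrac1{\sqrt2}(1,1).$$
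The open arc $Q=\{(\cos\theta,\sin\theta):0<\theta<\pi/2\}$ lies on the axis of $\tau$. Its translates under diagonal unitary matrices are pairwise disjoint and miss $C_1\cup C_2$.

**Short arcs.** Assume (F1). Let $t$ be an involution whose centralizer has order 4, and let $q$ be a point on its axis whose stabilizer has order 4. This stabilizer preserves the axis and reverses it. A sufficiently short arc of the axis centred at $q$ therefore has the same stabilizer as $q$, and its distinct translates are disjoint. Their endpoints form an orbit $[t]$. Since $t$ fixes exactly two points of $[t]$, these arcs form a frame.

**Rows 1 and 2.** Embed $A$ as the matrices $\operatorname{diag}(\chi_1(a),\chi_2(a))$, for characters $\chi_1,\chi_2$. Then $G=\langle A,\tau\rangle\cong\mathrm{Dih}(A)$. Points of $Q$ have stabilizer $\langle\tau\rangle$, which proves (F1). Realize $X$ as follows.

- For $X=\emptyset$, use any such embedding of $A$.
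- For $X=[G]$, $[A]$ or $[G]+[A]$, take $\chi_1$ trivial and $\chi_2$ faithful. Use the points $(z,0)$ with $z$ in $\{1\}$, $\mu_3\setminus\{1\}$ or $\mu_3$ respectively.
- For $X=[B,\tau]$, take $\ker\chi_1=B$, and let $\chi_2$ extend a faithful character of $B$. Use $\mu_3\times\{0\}$.
- For $X=[B,\tau]+[B',\tau]$, take $\ker\chi_1=B$ and $\ker\chi_2=B'$. Use $(\mu_3\times\{0\})\cup(\{0\}\times\mu_3)$.

Add the orbits of $j$ points of $Q$. Join vertices on the same $C_k$ by arcs of length $2\pi/3$. The bounds on $j$ say that $\tau$ fixes at most two vertices, and these lie on $\overline Q$. If there are two, join them along $\overline Q$ and add the $A$-translates of this edge.

This is a frame for row 2. Taking $j=0$ and restricting to $A$ gives row 1. The frame in the last case is an embedded $K_6$, which we call $\Delta_6$.

**Rows 3 and 4.** Put $\zeta=e^{2\pi i/m}$, $g=\operatorname{diag}(\zeta^2,\zeta)$ and $\tau'=g\tau$. Then $G=\langle\tau,\tau'\rangle\cong D_m$. The nontrivial elements with fixed points are exactly the involutions $g^{m/2}$ and $g^k\tau$. All are half-turns, so (F1) holds.

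The points $(1,0)$ and $(\zeta,0)$ lie on the axes of $\tau$ and $\tau'$ respectively. They lie in different orbits and have stabilizers of order 4. As $\tau$ and $\tau'$ are not conjugate, short arcs at one or both points give frames for $[\tau]$ and $[\tau]+[\tau']$. For $m=2$, the single point $(1,0)$ gives $[G]$. The empty frame serves for both $G$ and $\langle g\rangle$.

**Rows 5 and 6.** Let $A=\{\operatorname{diag}(\xi\eta,\xi\eta^{-1}):\xi\in\mu_r,\ \eta\in\mu_s\}$. The involution $\sigma$ inverts $\eta$ and fixes $\xi$, while $\sigma\tau$ does the reverse. Hence
$$\langle A,\sigma\rangle\cong\mathbb Z_r\times D_s,\qquad\langle A,\sigma,\tau\rangle\cong D_r\times D_s.$$
Every involution is conjugate to $\sigma$, $\tau$ or $\sigma\tau$, and so is a half-turn whose axis is neither $C_1$ nor $C_2$. There are no elements of order 4, and nontrivial elements of odd order fix no points outside $C_1\cup C_2$. Since the pointwise stabilizer of an axis is cyclic, (F1) follows.

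Thus the empty graph is a frame. In row 6, the stabilizer of $p$ is $\langle\sigma,\tau\rangle$, and short arcs at $p$ give $[\tau]$. If $r=s=3$, then $A=\mu_3\times\mu_3$ and $\Delta_6$ is invariant. Since $\sigma$ and $\sigma\tau$ fix none of its vertices, it is a frame for the six-point core in both rows.

**Row 10.** Let
$$A=\{\operatorname{diag}(e^{2\pi ix},e^{2\pi iy}):x+iy\in\alpha^{-1}\mathbb Z[i]\},\qquad h(z,w)=(\bar w,z).$$
Isometries like $h$, which interchange two solid tori, were used for $K_5$ in [2] and for generalized Petersen graphs in [1].

The map $h$ reverses orientation, satisfies $h^2=\tau$, and acts on $A$ by $(x,y)\mapsto(-y,x)$. So $\langle A,h\rangle\cong G_\alpha$. Every involution is conjugate to $\tau$, so there are no reflections, and (F1) follows from row 2.

The stabilizer of $p$ is $\langle h\rangle$. No nontrivial element fixes two points of the orbit of $p$, so this orbit, with no edges, is a frame for $[h]$. Short arcs at $p$ give $[h^2]$, and the empty frame gives $\emptyset$. For $\alpha=3$, the graph $\Delta_6$ is invariant and gives $[B,h^2]$.

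**Row 11.** The maps $\operatorname{diag}(e^{2\pi i/m},1)$ and $(z,w)\mapsto(\bar z,iw)$ generate $\mathrm{Dic}_m$, and the second reverses orientation. The only involution is $\operatorname{diag}(1,-1)$, and no other nontrivial element fixes $C_1$ pointwise. So the empty graph is a frame.

## 6. Removing extra symmetries

**Lemma 9.** If $H\le S_n$ appears in the tables, there are distinct vertices $u,v$ with $H_u\cap H_v=1$ and $|H_u|,|H_v|<n/2$.

*Proof.* This is clear if $H$ is trivial or has a free orbit. Otherwise the core has $n\ge7$ points. By inspection of the tables, one of the following holds:

- there is an orbit $[Z]$ with $Z$ non-normal of order 2 or 3;
- $H=G_\alpha$ and the vertex set is $[Z]$ with $Z=\langle h\rangle$, so that $n=N(\alpha)\ge9$.

In both cases $|Z|<n/2$, and distinct conjugates of $Z$ meet trivially. For $\langle h\rangle$ this holds because it is the centralizer of its involution. Take two points of $[Z]$ with different stabilizers. ∎

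Local knots were used to cut down $\mathrm{TSG}_+$ in [7, 9]. Here we insert them equivariantly, so that orientation-reversing symmetries survive.

**Proposition 10.** Let a finite group $G\le O(4)$ preserve an embedding $\Gamma$ of $K_n$. Then some $G$-invariant embedding $\Gamma'$ with the same vertices has $\mathrm{TSG}(\Gamma')=G$ and $\mathrm{TSG}_+(\Gamma')=G\cap SO(4)$.

*Proof.* Call two oriented knots *similar* if a homeomorphism of $S^3$, of either orientation type, carries one to the other as oriented knots.

Consider the pretzel knots $P(a,b,c)$ with $a,b,c>1$ distinct and odd. They are non-invertible by Trotter [14]. They have genus one, so they are prime. They have signature $\pm2$, so no orientation-reversing homeomorphism preserves them. Thus none is similar to its reverse. Their determinants $ab+bc+ca$ are unbounded.

Let $O_1,\dots,O_k$ be the free $G$-orbits of ordered pairs of distinct vertices. Choose oriented pretzel knots $L_1,\dots,L_k$ as above, with distinct determinants exceeding that of every cycle of $\Gamma$.

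For each $j$, choose $(u,v)\in O_j$ and a small ball meeting $\Gamma$ in an unknotted arc interior to the edge $uv$. All but at most one interior point of this edge has trivial stabilizer. So we can arrange that all $G$-translates of all these balls are disjoint. Tie $L_j$ in the $j$-th ball, oriented from $u$ to $v$, and transport the knotted arc by $G$.

The result is a $G$-invariant embedding $\Gamma'$. Unique prime factorization of oriented knots gives:

> (∗) An oriented cycle of $\Gamma'$ has a prime summand similar to $L_j$ if and only if it traverses an ordered pair in $O_j$.

Let $H=\mathrm{TSG}(\Gamma')\ge G$. By Proposition 5 and §4, $H$ appears in the tables. Take $u,v$ from Lemma 9. Then $(u,v)$ lies in some $O=O_j$. Regarded as a directed graph, $O$ has out-degrees at most $|G_u|$ and in-degrees at most $|G_v|$. All these degrees are less than $n/2$.

Let $f\in H$ and $(x,y)=(fu,fv)$. Every oriented cycle through $(u,v)$ has a summand similar to $L_j$, and hence so does every oriented cycle through $(x,y)$. By (∗), each of the latter traverses a pair in $O$.

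We claim that $(x,y)\in O$. Suppose not. Let $R$ be the set of vertices reachable from $y$ by directed paths in $K_n$ that avoid $O\cup\{(y,x)\}$, and let $R'$ be its complement. Then $x\in R'$, since otherwise there would be an oriented cycle through $(x,y)$ avoiding $O$. Every pair in $R\times R'$ other than $(y,x)$ lies in $O$.

If $R=\{y\}$ or $R'=\{x\}$, some degree of $O$ is at least $n-2$. Otherwise a vertex of $R\setminus\{y\}$ has out-degree at least $|R'|$, and a vertex of $R'\setminus\{x\}$ has in-degree at least $|R|$. In every case some degree is at least $n/2$. This contradiction proves the claim.

So $(fu,fv)=(gu,gv)$ for some $g\in G$. Then $g^{-1}f\in H_u\cap H_v=1$, and hence $H=G$. The last assertion of Proposition 5 gives $\mathrm{TSG}_+(\Gamma')=G\cap SO(4)$. ∎

## 7. Proofs of the main results

**Theorem 1.** Necessity follows from Proposition 5 and §4. Sufficiency and the final assertion follow from §5 and Proposition 10. ∎

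**Corollary 2.** By Proposition 5, $\Gamma$ is achiral exactly when $\mathrm{TSG}(\Gamma)\ne\mathrm{TSG}_+(\Gamma)$. So Table 2 applies, and row 11 gives the condition $4m\mid n$.

Put $N=N(\alpha)$. The group $G_\alpha$ has order $4N$. Its cores have sizes $0$, $N$ and $2N$, and also 6 when $(\alpha)=(3)$. Since $N\equiv1\pmod4$, the condition $n\equiv0,N,2N\pmod{4N}$ says exactly that $N\mid n$ and $n\not\equiv3\pmod4$. The core sizes are distinct modulo $4N$, which gives uniqueness.

Apart from $\mathbb Z_4$, the groups of Table 2 are noncyclic with Sylow 2-subgroup $\mathbb Z_4$. No group in the list of [10] has this property. ∎

**Corollary 3.** The groups of Table 2 have cyclic Sylow 2-subgroups, so they contain no $A_4$. In each of rows 7–9 there is exactly one core for each residue in the Polyhedral Theorem. ∎

**Corollary 4.** By the proof of Lemma 9, some vertex stabilizer has order at most 3, unless the group is $G_\alpha$ acting on $[h]$. In the first case the group has order at most $3n$. In the second, $n=N(\alpha)$ and the order is $4n$. This proves part 1.

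The transitive actions in Table 2 of degree at least 7 have degree $N(\alpha)$, $2N(\alpha)$, $4N(\alpha)$ or $4m$ with $m$ odd. The first two forms are exactly the sums of two squares not divisible by 4. The last two give exactly the integers congruent to 4 modulo 8. This proves part 2. ∎
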